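# Heaps of pieces and the simple modules of generalized Temperley–Lieb algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We parametrize the simple modules of the generalized Temperley–Lieb algebra of an arbitrary Coxeter graph, over any field, in terms of finitely many quiver algebras that do not involve the loop parameter. We also obtain a sharp bound for the global dimension. In the simply laced case, the monomial basis is tabular if and only if the class of heaps is regular, which answers a question of Green.

## Introduction

The generalized Temperley–Lieb algebra $TL(X)$ of a Coxeter graph $X$ is a quotient of the Hecke algebra with a basis indexed by the fully commutative heaps. When it has finite dimension, its representations were studied by Graham [10] and Fan [8].

Infinite dimensional examples first arose from the Potts model on a general graph [21]. Martin and Saleur [22] found many continuous families of irreducible representations, with parameters of topological origin, and classified them when the graph is a cycle. Affine type $A$ is now well understood [9, 11]. For general simply laced graphs, Bondal and Zhdanovskiy [3] treated the quotient in which nonadjacent generators have product zero. As far as we know, there has been no description of the simple modules of the whole algebra.

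In [13], Green classified the simply laced graphs whose class of heaps is *regular*, meaning that Fan's cancellation procedure always works. He proposed studying the representations of $TL(X)$ for these graphs, and asked whether their monomial bases are always tabular in the sense of [12].

We treat all Coxeter graphs, with arbitrary labels. The method is to cut a heap along its antichains of maximum size, which can be done whether or not cancellation is available. The pieces that cannot be cut further generate algebras $\mathcal B_k$, one for each width $k$, whose only relations are commutations and Chebyshev relations.

Theorem 1.5.1, proved in §2, describes the layers of $TL(X)$ as generalized matrix algebras over the $\mathcal B_k$. For every nonzero loop parameter, it puts the simple $TL(X)$-modules in bijection with the simple modules of the $\mathcal B_k$. Theorem 1.5.2, proved in §3, bounds the global dimension of $TL(X)$ by twice the independence number of $X$. Theorem 1.5.3, proved in §4, answers Green's question and establishes the converse. We also show in §4 that graph braid groups occur in the parametrization for the Potts algebras of [22].

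Several ingredients have precedents. Largest commuting factors, and exchanges of one generator in such a factor for a neighbour, are central to [8]. The algebra $\mathcal B_1$ is the presentation of the subregular $J$-ring found by Dimitrov, Paquette, Wehlau and Xu [6]. Green and Xu [15] factorize the elements of $\mathbf a$-value 2 in $\mathbf a(2)$-finite groups into two stubs and a core. Our Proposition 2.1.2 is an analogue for all widths and all graphs, and we borrow the words "core" and "slide" from them.

## 1. Preliminaries

### 1.1 Heaps

Let $X$ be a Coxeter graph with finite vertex set $S$ and labels $m(s,t)$. Two subsets of $S$ are *separated* if they are disjoint and no edge joins them. We write $\alpha(X)$ for the largest size of an independent set.

**Definition 1.1.1.** A *heap* [25] is a finite poset labelled by $S$, taken up to isomorphism, such that elements with equal or adjacent labels are comparable, and the two elements of any covering pair have equal or adjacent labels. Its *support* is the set of labels that occur.

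Heaps correspond to commutation classes of words in $S$, with left to right corresponding to bottom to top. We denote concatenation by $\circ$ and the opposite of $E$ by $E^*$. An independent set is identified with the corresponding trivial heap. A convex subset $Z$ of $E$ is a heap in the induced order, and $E=E_1\circ Z\circ E_2$ for some $E_1,E_2$.

**Definition 1.1.2.** A convex chain $z_1<\dots<z_r$ is *forbidden* if either $r=2$ and its labels are equal, or its labels alternate between adjacent vertices $s,t$ and $r=m(s,t)$. A heap with no forbidden chain is *fully commutative*, or *FC*.

These are the heaps of the fully commutative elements of the Coxeter group [24].

### 1.2 Generalized Temperley–Lieb algebras

Let $R$ be a commutative ring and $\delta\in R$. Define polynomials by $U_0=1$, $U_1=\xi$ and $U_{j+1}=\xi U_j-U_{j-1}$.

**Definition 1.2.1.** The $R$-algebra $T=TL(X)$ has generators $b_s$ for $s\in S$. The relations are $b_s^2=\delta b_s$, the commutations $b_sb_t=b_tb_s$ for $m(s,t)=2$, and one relation for each ordered pair with $3\le m=m(s,t)<\infty$. The last is obtained from $U_{m-1}(\xi)=0$ by replacing $\xi^j$ with the alternating product $b_sb_tb_s\cdots$ of $j+1$ factors.

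For $m=3$ this reads $b_sb_tb_s=b_s$. If every label is $2$ or $\infty$, then $T$ is the whole Hecke algebra. Each heap $E$ defines a monomial $b_E\in T$.

**Theorem 1.2.2** (Graham). *The monomials $b_E$ with $E$ an FC heap form an $R$-basis of $T$.*

*Proof.* For $R=\mathbb Z[v,v^{-1}]$ and $\delta=v+v^{-1}$, see [10, Theorem 6.2] and [14, Propositions 2.4 and 2.6]. The relations show that these monomials span over $\mathbb Z[\delta]$, so they are a basis over that ring. The general case follows by base change. ∎

### 1.3 Cuts, moves and quivers

**Definition 1.3.1.** The *width* of a heap is the largest size of an antichain, and a *cut* is an antichain of that size.

- A *core from $I$ to $J$* is a heap whose minimal elements form a cut labelled by $I$ and whose maximal elements form a cut labelled by $J$.
- A *tail* is an FC heap $x$ whose only cut is its set of maximal elements. We write $I(x)$ for the labels of that cut.
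- A *move* is an FC core that has exactly two cuts, these being disjoint.

If $E=E'\circ I$ and $F=I\circ F'$ both have width $|I|$, their *glued product* is $E\diamond F=E'\circ I\circ F'$.

**Example 1.3.2.** The moves of width one are the heaps $s\circ t$ with $s,t$ adjacent. We call them *slides*. The moves of width two are the FC heaps
$$(s_1s_2)(g_1)\cdots(g_r)(t_1t_2),\qquad r\ge0,$$
in which the outer factors are independent pairs and each letter of a factor is adjacent to each letter of the next. The obstructions to regularity in [13, Lemmas 3.3.6 and 3.3.7] have this form.

**Definition 1.3.3.** The quiver $\mathcal Q_k$ has the independent $k$-subsets of $S$ as vertices. It has an arrow $M\circ J$ from $I\cup J$ to $I'\cup J$ whenever $M$ is a move from $I$ to $I'$, the set $J$ is independent and separated from the support of $M$, and $|I|+|J|=k$.

We compose paths from left to right and write $e_I$ for the trivial path at $I$. Let $\mathcal B_k$ be the quotient of the path algebra $R\mathcal Q_k$ by the following relations.

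**(R1)** Let $M_i$ be a move from $I_i$ to $I_i'$ for $i=1,2$. If $J$ and the two supports are pairwise separated, then
$$(M_1\circ I_2\circ J)(I_1'\circ M_2\circ J)=(I_1\circ M_2\circ J)(M_1\circ I_2'\circ J).$$

**(R2)** If $3\le m=m(s,t)<\infty$ and $J$ is separated from $\{s,t\}$, then $U_{m-1}(\xi)=0$ for $\xi=(s\circ t\circ J)+(t\circ s\circ J)$. Here $\xi^0$ means $e_{J\cup\{s\}}+e_{J\cup\{t\}}$.

In both relations $J$ is an independent set of the appropriate size. The parameter $\delta$ does not appear.

### 1.4 Regular classes and tabular bases

In §1.4, $X$ is simply laced. The FC heaps are then the heaps with property P2 in [13].

**Definition 1.4.1.** An FC heap is *reducible from below* if some element has exactly one element below it. Deleting the lower of the two is a *reduction*. Reductions from above are defined dually. The class of heaps of $X$ is *regular* if every FC heap can be taken to a trivial heap by reductions (property P1).

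**Theorem 1.4.2** (Green [13, Theorems 1.5.1 and 1.5.2]). *The class of heaps is regular if and only if each component of $X$ is complete, an odd cycle, or of type $A_n$, $D_n$, $E_n$ $(n\ge6)$ or $\widetilde E_6$. In that case, deleting one letter from an FC monomial gives a monomial equal in $T$ to an FC monomial.*

For the next two definitions, take $R=\mathbb Z[v,v^{-1}]$ and $\delta=v+v^{-1}$. Every monomial is then a power of $\delta$ times an FC monomial.

**Definition 1.4.3.** Write $E'\preceq E$ if $b_Ub_Eb_V=\delta^jb_{E'}$ for some heaps $U,V$ and some $j$. The equivalence classes of this preorder on FC heaps are the *two-sided cells*.

**Definition 1.4.4** ([12, Definition 1.3.1]). A basis of $T$ containing $1$ is *tabular* if it can be indexed as $C^g_{xy}$ in the following way. There is a finite poset $\Lambda$. For each $\lambda\in\Lambda$, the indices $x,y$ range over a finite set $M(\lambda)$, and $g$ ranges over the distinguished basis of a normalized table algebra $\Gamma(\lambda)$. The map $C^g_{xy}\mapsto C^{\bar g}_{yx}$ is an anti-automorphism, and for $a\in T$,
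$$aC^g_{xy}\equiv\sum_{x'}C^{\,r_a(x',x)g}_{x'y}\tag{1}$$
modulo the basis elements belonging to $\mu<\lambda$. Here $r_a(x',x)\in R\otimes\Gamma(\lambda)$ is independent of $y$ and $g$.

We need only the following facts about normalized table algebras. Their bases contain $1$, their structure constants are nonnegative integers, and $1$ occurs in $g\bar g$. Group rings, with $\bar g=g^{-1}$, are examples.

**Definition 1.4.5.** The *sliding complex* $\Sigma_k(X)$ is the cube complex whose cubes are the sets of $k$ pairwise separated vertices and edges of $X$. Faces are obtained by replacing edges with their endpoints.

### 1.5 Statement of main results

Let $T_k$ be the span of the FC monomials of width at least $k$. Thus $T_0=T$ and $T_{\alpha(X)+1}=0$. Modules are left modules and need not be finite dimensional.

**Theorem 1.5.1.** *Let $X$ be any Coxeter graph and let $0\le k\le\alpha(X)$.*

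*(i) Each FC core $c$ of width $k$ is the glued product of the arrows of a path in $\mathcal Q_k$. The image of this path in $\mathcal B_k$ depends only on $c$, and these images form a basis of $\mathcal B_k$.*

*(ii) $T_k$ is a two-sided ideal. For tails $x,y$ of width $k$, the product $b_{y^*}b_x$ is congruent modulo $T_{k+1}$ to a linear combination of FC cores from $I(y)$ to $I(x)$, and so defines $\Phi_{yx}\in\mathcal B_k$. The algebra $T_k/T_{k+1}$ is isomorphic to the algebra of finitely supported matrices*
$$(a_{xy}),\qquad a_{xy}\in e_{I(x)}\mathcal B_ke_{I(y)},$$
*indexed by the tails of width $k$, with product $a\cdot a'=a\Phi a'$.*

*(iii) Let $R$ be a field. For a $\mathcal B_k$-module $N$, the image $L(N)$ of*
$$\Phi:\bigoplus_x e_{I(x)}N\longrightarrow\prod_y e_{I(y)}N$$
*is a $T$-module. As $k$ varies and $N$ runs over the simple $\mathcal B_k$-modules with $L(N)\ne0$, the $L(N)$ run over the simple $T$-modules without repetition. If $\delta\neq0$, then $L(N)\ne0$ for every simple $N$.*

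**Theorem 1.5.2.** *Let $R$ be a field whose characteristic divides no finite label $m\ge4$ of $X$. Then $\mathcal B_k$ has global dimension at most $k$. If $\delta\ne0$, then*
$$\operatorname{gl.dim}TL(X)\le2\alpha(X).$$
*For each value of $\alpha(X)$ there are examples with equality.*

**Theorem 1.5.3.** *For simply laced $X$, the following are equivalent:*

*(i) the class of heaps is regular;*

*(ii) every move is a slide;*

*(iii) there are finitely many two-sided cells;*

*(iv) the monomial basis is tabular.*

*If these hold and $R$ is a field with $\delta\ne0$, the simple $T$-modules correspond bijectively to the pairs consisting of a component $\lambda$ of some $\Sigma_k(X)$ and a simple $R\pi_1(\lambda)$-module.*

## 2. Classification of simple modules

In §2 we prove Theorem 1.5.1. The main point is that a forbidden chain can cross a cut only by a sequence of slides.

### 2.1 Factorization along cuts

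Let $E$ have width $k$. By Dilworth's theorem [5] we may partition $E$ into $k$ chains. A cut $A$ has one element $A_i$ in the $i$th chain. Let $E_{\le A}$ and $E_{\ge A}$ be the ideal and filter generated by $A$. An element $u$ of the $i$th chain belongs to $E_{\le A}$ exactly when $u\le A_i$, and dually.

Order the cuts by inclusion of their ideals. This is the coordinatewise order. The coordinatewise maximum of two cuts is a cut: if $\max(A_i,A_i')<\max(A_j,A_j')=A_j$, say, then $A_i<A_j$, which is impossible. The same holds for the minimum, so we recover the familiar fact that the cuts form a distributive lattice. For $A\le A'$, the convex set
$$E[A,A']=E_{\ge A}\cap E_{\le A'}$$
is a core. Its cuts are the cuts of $E$ between $A$ and $A'$.

We have $E=E_{\le A}\diamond E_{\ge A}$. Conversely, a glued product of heaps of width $k$ has width $k$, because chain partitions of the two factors can be joined at the common antichain. That antichain is therefore a cut.

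We say that a chain *crosses* a maximal antichain $A$ if it has one element strictly below a member of $A$ and another strictly above a member of $A$.

**Lemma 2.1.1.** *Let $Z=\{z_1<\dots<z_r\}$ be a forbidden chain in a heap.*

*(i) If $z_j<z_l$ have the same label, then every element covering $z_j$ and every element covered by $z_l$ lies in $Z$.*

*(ii) If an antichain $A$ contains $z_i$ with $1<i<r$, then $A(j)=(A\setminus\{z_i\})\cup\{z_j\}$ is an antichain for every $j$.*

*(iii) If $Z$ crosses a maximal antichain $A$, then $z_i\in A$ for some $1<i<r$.*

*Proof.* An element $u$ covering $z_j$ is comparable with $z_l$ because of its label. Hence $z_j<u\le z_l$, and $u\in Z$ by convexity. This and the dual argument prove (i).

For (ii), let $u\in A\setminus\{z_i\}$, and suppose that $u<z_l$ with $l$ minimal. Then $l>i$, so $l\ge3$. By (i), $z_l$ covers only $z_{l-1}$. Thus $u<z_{l-1}$, a contradiction. Dually, $u$ is above no element of $Z$.

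For (iii), suppose that $Z$ misses $A$. Then some $z_j$ is strictly below $A$ while $z_{j+1}$ is strictly above it. Either $z_j$ shares its label with a later element of $Z$, or $z_{j+1}$ shares its label with an earlier one. By symmetry assume the former. By (i), $z_{j+1}$ is the only element covering $z_j$, so it lies weakly below a member of $A$. This is a contradiction. So $Z$ meets $A$, and it cannot do so in $z_1$ or $z_r$. ∎

**Proposition 2.1.2.** *The FC heaps of width $k$ are precisely the heaps $x\diamond c\diamond y^*$, where $x,y$ are tails of width $k$ and $c$ is an FC core from $I(x)$ to $I(y)$. This expression is unique.*

*Proof.* Cutting an FC heap along its least and greatest cuts gives such an expression. In any such expression the two junctions are the least and greatest cuts, because tails have only one cut. This proves uniqueness.

It remains to show that every $x\diamond c\diamond y^*$ is FC. If a forbidden chain crossed a junction $A$, Lemma 2.1.1 would give cuts $A(1)<A<A(r)$. This is impossible for a least or greatest cut. So a forbidden chain would lie in one of the three factors, each of which is FC. ∎

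### 2.2 A basis for $\mathcal B_k$

For a path $\gamma$ in $\mathcal Q_k$, let $E(\gamma)$ be the glued product of its arrows. Its junctions, together with its two ends, form a maximal chain of cuts.

Suppose that a cut $A'$ covers a cut $A$ in some heap $E$. The elements of $A\cap A'$ are isolated in $E[A,A']$. Removing them leaves a core with exactly two cuts, which are disjoint. We call this core the *active part* of the step from $A$ to $A'$.

**Lemma 2.2.1.** *Let $E$ be an FC core or a core of the form $E(\gamma)$. Every maximal chain of cuts of $E$ defines a path in $\mathcal Q_k$. These paths use the same multiset of moves and are equal modulo (R1).*

*Proof.* Let $A'$ and $A''$ be distinct covers of $A$, with active parts $M'$ and $M''$. Since $A'\wedge A''=A$, they differ from $A$ in disjoint sets of coordinates.

Suppose that $u\in M'$ and $w\in M''$ satisfy $u<w$, and that they lie in the $i$th and $j$th chains. Then $A_i''=A_i\le u<w\le A_j''$, which is impossible. By symmetry, no element of $M'$ is comparable with an element of $M''$. Therefore
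$$E[A,A'\vee A'']=M'\circ M''\circ J\tag{2}$$
with pairwise separated supports. The two routes from $A$ to $A'\vee A''$ use $M'$ and $M''$ in opposite orders.

Any two maximal chains in a finite distributive lattice are connected by such exchanges, so they have the same active parts. By hypothesis, these are moves for one maximal chain, and hence for all. Each exchange is then an instance of (R1). ∎

An FC core $c$ thus defines an element of $\mathcal B_k$, which we also call $c$.

**Proposition 2.2.2.** *The FC cores of width $k$ form a basis of $\mathcal B_k$. The rule $\beta(\gamma)=b_{E(\gamma)}$ defines an injective linear map $\beta:\mathcal B_k\to T$.*

*Proof.* Paths related by (R1) give the same heap. An instance of (R2), multiplied on both sides by paths, is sent by $\beta$ to a defining relation of $T$ multiplied on both sides by monomials. So $\beta$ is well defined. By Theorem 1.2.2, the FC cores have linearly independent images.

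We prove that they span by induction on the length of a path $\gamma$. We may assume that $E(\gamma)$ contains a forbidden chain $Z$. Each arrow is FC, so $Z$ lies in no single arrow and must cross a junction $A$. By Lemma 2.1.1, $Z$ is an alternating chain of length $m=m(s,t)\ge3$, and there are cuts $A(1)<\dots<A(m)$.

These cuts differ in just one coordinate. Convexity of $Z$ shows that the step from $A(j)$ to $A(j+1)$ is a cover whose active part is the slide $z_j\circ z_{j+1}$. Extend these cuts to a maximal chain. By Lemma 2.2.1, $\gamma$ equals a path containing $m-1$ consecutive slides back and forth along the edge $\{s,t\}$. Relation (R2) expresses it in terms of shorter paths. ∎

### 2.3 The width filtration

**Lemma 2.3.1.** *For any heap $E$, the monomial $b_E$ is a linear combination of FC monomials $b_F$ with the following properties. The width of $F$ is at least that of $E$, and every label of a minimal (respectively, maximal) element of $E$ labels a minimal (respectively, maximal) element of $F$.*

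*Proof.* Use induction on $|E|$. Suppose that $E=E_1\circ Z\circ E_2$ with $Z$ forbidden. The relations express $b_E$ in terms of heaps $E'=E_1\circ Z'\circ E_2$, where $Z'$ is shorter than $Z$, nonempty, and isomorphic both to an initial and to a final segment of $Z$.

So $E'$ can be obtained from $E$ by deleting elements of $Z$ while keeping whichever end of $Z$ we choose. Deletion creates no new comparabilities. The assertion about extremal labels follows. By Lemma 2.1.1(ii), $E$ has a cut that meets $Z$ in at most an end element, and this cut survives as an antichain of $E'$. ∎

*Proof of Theorem 1.5.1.* Part (i) was proved in §2.2. Concatenation does not decrease width, so Lemma 2.3.1 shows that $T_k$ is an ideal.

Put $\overline T=T/T_{k+1}$ and $\mathcal B=\mathcal B_k$, and regard $\beta$ as an injective map into $\overline T$. With $I$ ranging over the independent $k$-sets, define
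$$P=\bigoplus_I\overline Tb_I,\qquad Q=\bigoplus_Ib_I\overline T.$$
By Lemma 2.3.1 and Proposition 2.1.2, $P$ has basis $b_{x\diamond c}$ and $Q$ has basis $b_{c\diamond y^*}$. Moreover, $b_I\overline Tb_J\subseteq\beta(e_I\mathcal Be_J)$. We may therefore define a pairing $Q\times P\to\mathcal B$ by
$$\beta(\langle q,p\rangle)=qp.$$
In particular $\Phi_{yx}=\langle b_{y^*},b_x\rangle$.

Make $P$ a right $\mathcal B$-module with $Pe_I=\overline Tb_I$ by setting $(ub_I)\cdot\gamma=u\beta(\gamma)$ for $\gamma\in e_I\mathcal B$. This is well defined because $\beta(\gamma)\in b_I\overline T$. It is associative because on heaps it is given by gluing. Make $Q$ a left $\mathcal B$-module in the same way. The pairing is $\mathcal B$-bilinear, and the bases above give
$$P\cong\bigoplus_xe_{I(x)}\mathcal B,\qquad Q\cong\bigoplus_y\mathcal Be_{I(y)}.\tag{3}$$

The formula $\mu(ub_I\otimes b_Iw)=ub_Iw$ defines a bimodule map
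$$\mu:P\otimes_{\mathcal B}Q\longrightarrow T_k/T_{k+1}.\tag{4}$$
It sends $b_x\cdot c\otimes b_{y^*}$ to $b_{x\diamond c\diamond y^*}$, so it is an isomorphism by Proposition 2.1.2. The definitions give
$$\mu(p\otimes q)\,p'=p\cdot\langle q,p'\rangle,\qquad q'\mu(p\otimes q)=\langle q',p\rangle\cdot q.\tag{5}$$
Part (ii) follows from (3), (4) and (5).

For (iii), each simple $T$-module $V$ determines a unique $k$ with $T_{k+1}V=0$ and $T_kV\ne0$. Fix $k$. By (5), the maps $\mu$ and $\langle\ ,\ \rangle$ make
$$\mathcal M=\begin{pmatrix}\overline T&P\\Q&\mathcal B\end{pmatrix}$$
into a unital ring. For an idempotent $e$ of any ring $\mathcal M$, the map $W\mapsto eW$ is a bijection from the simple $\mathcal M$-modules with $eW\ne0$ to the simple $e\mathcal Me$-modules. We apply this standard fact to the two diagonal idempotents.

Write a simple $\mathcal M$-module as $V\oplus N$. If both summands are nonzero, simplicity gives $N=QV$ and $V=PN$. It follows that a nonzero $V$ has a nonzero partner $N$ exactly when $T_kV\neq0$. Likewise, a nonzero $N$ has a nonzero partner $V$ exactly when $\langle Q,P\rangle N\ne0$. This gives a bijection between these two classes of simple modules.

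For such a pair, $V$ is a quotient of $P\otimes_{\mathcal B}N=\bigoplus_xe_{I(x)}N$. By simplicity, no nonzero element of $V$ is killed by $Q$. The kernel of the quotient map is therefore the submodule of elements that pair to zero with $Q$, which is $\ker\Phi$. Thus $V\cong L(N)$.

Finally, $\langle b_I,b_I\rangle=\delta^ke_I$, so $\langle Q,P\rangle=\mathcal B$ when $\delta\ne0$. ∎

**Example 2.3.2.** Let $X$ be the cycle with vertices $1,2,3,4$. The only moves of width two are $(13)(24)$ and $(24)(13)$, so $\mathcal B_2$ is the path algebra of an oriented 2-cycle. Over an algebraically closed field with $\delta\neq0$, this layer contributes a one-parameter family of simple modules and two further ones.

## 3. Global dimension

Throughout §3, $R$ is a field as in Theorem 1.5.2 and $\mathcal B=\mathcal B_k$. We build a bimodule resolution of $\mathcal B$ from sets of commuting moves. The exactness argument is modelled on the inversion formula of Cartier and Foata [4].

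### 3.1 Types and frames

**Definition 3.1.1.** The two slides along an edge with finite label form one *type*. Every other move forms a type by itself. The *states* of a type $\pi$ are the sets at which its moves begin or end.

Let $\mathcal B_\pi$ be the path algebra with these states as vertices and these moves as arrows. For an edge with finite label $m$, we impose the relation $U_{m-1}(\xi)=0$, where $\xi$ is the sum of the two slides.

The algebra $\mathcal B_\pi$ has a basis of paths, namely those of length at most $m-2$ in the edge case and all paths otherwise. We call the nontrivial basis paths *syllables*. Put
$$\Omega_\pi=\ker\Big(\bigoplus_I\mathcal B_\pi e_I\otimes e_I\mathcal B_\pi\longrightarrow\mathcal B_\pi\Big).$$
For a syllable $r$ from $I$ to $I'$, let $dr=r\otimes e_{I'}-e_I\otimes r$. As a right module,
$$\Omega_\pi=\bigoplus_r(dr)\mathcal B_\pi,\qquad(dr)\mathcal B_\pi\cong e_{I'}\mathcal B_\pi.\tag{6}$$

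**Lemma 3.1.2.** *The bimodule $\Omega_\pi$ is projective.*

*Proof.* For a single arrow from $I$ to $I'$ with no relations, $\Omega_\pi\cong\mathcal B_\pi e_I\otimes e_{I'}\mathcal B_\pi$.

In the edge case it suffices to show that $\mathcal B_\pi$ is separable. For $m=3$ it is the algebra of $2\times2$ matrices. For $m\ge4$, extend scalars to the algebraic closure. There are $\lfloor(m-1)/2\rfloor$ distinct nonzero numbers $2+\zeta+\zeta^{-1}$ with $\zeta^m=1$ and $\zeta\ne\pm1$. Each gives a two-dimensional simple module on which $\xi^2$ acts by that number. If $m$ is even, there are also two one-dimensional modules with $\xi=0$. The squares of these dimensions sum to $2(m-1)=\dim\mathcal B_\pi$, so the extended algebra is semisimple. ∎

**Definition 3.1.3.** A *frame* $\sigma=(\Pi,J)$ consists of a set $\Pi$ of types and an independent set $J$. We require that $J$ and the supports of the types be pairwise separated, and that $|J|$ and the widths of the types sum to $k$.

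A *vertex* of $\sigma$ is the union of $J$ with one state of each type. Let $e_\sigma\in\mathcal B$ be the sum of the idempotents at these vertices, and put
$$\mathcal B_\sigma=\bigotimes_{\pi\in\Pi}\mathcal B_\pi,\qquad\Omega_\sigma=\bigotimes_{\pi\in\Pi}\Omega_\pi.$$
Relations (R1) and (R2) give a homomorphism $\mathcal B_\sigma\to e_\sigma\mathcal Be_\sigma$.

For an FC core $c$, let $\mathcal R(c)$ be the set of types of the arrows $a$ for which $c=c'\diamond a$. These arrows correspond to the cuts covered by the greatest cut. By the dual of (2), their moves have pairwise separated supports. Each $\Pi\subseteq\mathcal R(c)$ therefore belongs to a unique frame that has the end of $c$ as a vertex.

**Lemma 3.1.4.** *Let $\sigma=(\Pi,J)$ be a frame. The FC cores ending at a vertex of $\sigma$ are precisely the products $u\diamond r$, where*

- *$u$ is an FC core ending at a vertex of $\sigma$, with $\mathcal R(u)\cap\Pi=\emptyset$;*
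- *$r$ is the core of a tensor product of basis paths in $\mathcal B_\sigma$, beginning at that vertex.*

*The expression is unique.*

*Proof.* Starting from an FC core, remove final arrows with types in $\Pi$ for as long as possible. The end remains a vertex of $\sigma$. By (R1) the removed arrows can be grouped by type, and each group is a basis path because the core is FC. This gives an expression of the stated form.

By the dual of (2), two different removals can be performed one after the other, in either order, with the same result. Induction on size now shows that the process always stops at the same cut. This gives uniqueness.

Conversely, let $u$ and $r$ be as stated. The core $r$ is FC, since the proof of Proposition 2.2.2 shows that a forbidden chain requires $m-1$ slides of one edge type. A forbidden chain in $u\diamond r$ would thus cross the junction. By Lemma 2.1.1 it would give a final slide of $u$ and an initial slide of $r$ along the same edge. The type of that edge would belong to $\mathcal R(u)\cap\Pi$, a contradiction. ∎

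### 3.2 A bimodule resolution

Define
$$C_d=\bigoplus_{\sigma=(\Pi,J),\ |\Pi|=d}\mathcal Be_\sigma\otimes_{\mathcal B_\sigma}\Omega_\sigma\otimes_{\mathcal B_\sigma}e_\sigma\mathcal B.$$
These are projective $\mathcal B$-bimodules by Lemma 3.1.2, and $C_d=0$ for $d>k$.

For $\pi\in\Pi$, the inclusion defining $\Omega_\pi$ maps the summand for $\sigma$ to the summands for the frames $(\Pi\setminus\{\pi\},J\cup I)$, with $I$ a state of $\pi$. These maps commute for different $\pi$. Totally order the types and take alternating sums to obtain a differential $\partial$. Multiplication gives an augmentation
$$C_0=\bigoplus_I\mathcal Be_I\otimes e_I\mathcal B\longrightarrow\mathcal B.$$

**Proposition 3.2.1.** *The complex $C_\bullet$ is a resolution of $\mathcal B$.*

*Proof.* Let $c$ be an FC core ending at $I$, and let $\Pi\subseteq\mathcal R(c)$. In the factorization $c=u\diamond r$ of Lemma 3.1.4, every tensor factor $r_\pi$ of $r$ is a syllable. Put
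$$[c,\Pi]=u\otimes\Big(\bigotimes_{\pi\in\Pi}dr_\pi\Big)\otimes e_I.$$
Lemma 3.1.4 and (6) show that $C_d$ is the direct sum of the right modules $[c,\Pi]\mathcal B\cong e_I\mathcal B$ with $|\Pi|=d$.

Let $c_\pi$ be the smaller core obtained by omitting $r_\pi$. By the definition of $dr_\pi$,
$$\partial[c,\Pi]=\sum_{\pi\in\Pi}\pm\Big([c,\Pi\setminus\{\pi\}]-[c_\pi,\Pi\setminus\{\pi\}]\,r_\pi\Big).$$

Filter the complex by $|c|$. In the associated graded complex, the summand belonging to $c$ is the augmented chain complex of the simplex on $\mathcal R(c)$, tensored with $e_I\mathcal B$. It is exact unless $\mathcal R(c)$ is empty, that is, unless $c$ is trivial. The trivial cores give the subcomplex $\bigoplus_Ie_I\otimes e_I\mathcal B$ in degree zero, which maps isomorphically onto $\mathcal B$. The filtration is exhaustive and bounded below, so the result follows. ∎

*Proof of Theorem 1.5.2.* The resolution splits as a complex of right modules. Tensoring it with any $\mathcal B$-module therefore gives a projective resolution of length at most $k$.

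Now let $\delta\ne0$. We argue as for heredity ideals [7, 19], using the notation of §2.3. Let $g_k$ be the global dimension of $\overline T=T/T_{k+1}$, so that $g_0=0$, and take $k\ge1$.

The elements $\delta^{-k}b_I$ are idempotents. Hence $P$ is a finitely generated projective $\overline T$-module, and its endomorphisms are given by the right action of $\mathcal B$. By (3) and (4), the ideal $T_k/T_{k+1}\cong\bigoplus_y\overline Tb_{I(y)}$ is projective. Every $T/T_k$-module thus has projective dimension at most $g_{k-1}+1$ over $\overline T$.

For a $\overline T$-module $V$, consider the evaluation map
$$P\otimes_{\mathcal B}\operatorname{Hom}_{\overline T}(P,V)\longrightarrow V.$$
Its source has projective dimension at most $k$, because $P$ is projective on both sides. The map becomes an isomorphism under the exact functor $\operatorname{Hom}_{\overline T}(P,-)$. Its kernel and cokernel are therefore killed by all the $b_I$, and hence by the ideal $T_k$ that they generate. It follows that
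$$g_k\le\max(k,\ g_{k-1}+2),$$
and so $g_k\le2k$.

For equality, take type $A_2$ with $\delta=1$. The projective module $Tb_s$ has a submodule spanned by $b_s-b_tb_s$, on which both generators vanish. This submodule is not projective, because no element of $1+T_1$ is killed by both generators. So the quotient has projective dimension 2. The disjoint union of $r$ edges has $\alpha=r$, and its algebra is the $r$th tensor power, of global dimension $2r$. ∎

## 4. Simply laced graphs

In §4, $X$ is simply laced. We prove Theorem 1.5.3 and then examine the resulting modules and groups.

### 4.1 The degree of a core

Relation (R2) now says that opposite slides are mutually inverse. So $\mathcal B_k$ is the algebra of a category whose morphisms are the FC cores of width $k$.

Define the *degree* of a path to be the number of its moves that are not slides. The relations are homogeneous, so degree is additive under composition. The morphisms of degree zero form the edge-path groupoid of $\Sigma_k(X)$, since the relations (R1) between slides are the squares of that complex.

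The algebra of this groupoid is a quotient of $\mathcal B_k$. Theorem 1.5.1 gives the following.

**Corollary 4.1.1.** *Let $R$ be a field and $\delta\neq0$. Each simple $R\pi_1(\lambda)$-module, for each component $\lambda$ of each $\Sigma_k(X)$, determines a simple $T$-module. These modules are pairwise nonisomorphic. If every move is a slide, there are no others.* ∎

**Lemma 4.1.2.** *Let $E'\preceq E$ be FC heaps of the same width, with cores $c'$ and $c$ as in Proposition 2.1.2. Then $c'=rcr'$ in $\mathcal B_k$ for some FC cores $r,r'$. In particular $\deg c'\ge\deg c$.*

*Proof.* Write $E=x\diamond c\diamond y^*$ and $b_Ub_Eb_V=\delta^jb_{E'}$. The monomials $b_Ub_x\in P$ and $b_{y^*}b_V\in Q$ are nonzero. Up to powers of $\delta$, they equal $b_{x'}\cdot r$ and $r'\cdot b_{y'^*}$ for some tails $x',y'$. Now apply (4). ∎

### 4.2 Regular classes

The next proof uses the doubling construction of [13, §2].

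**Lemma 4.2.1.** *If every move is a slide, then every nontrivial tail is reducible from below.*

*Proof.* Let $x$ be a tail that is not reducible from below. Write $x=A\circ x'$, where $A$ is its set of minimal elements, and form
$$D=x'^*\circ A\circ x'.$$
Then $A$ is a maximal antichain of $D$, with $x^*$ below it and $x$ above it.

Suppose that a forbidden chain crosses $A$. By Lemma 2.1.1 it meets $A$ in an interior element $z_i$, and $z_{i+1}$ covers only $z_i$. This makes $x$ reducible from below. Hence no forbidden chain crosses $A$, and $D$ is FC.

If $u,w\in x$ are equal or comparable, they have a common lower bound in $A$, so $u^*\le w$ in $D$. The folding map $D\to x$ therefore sends each antichain injectively to an antichain. It follows that $D$ is a core of the same width as $x$, and that each cut of $D$ folds onto the unique cut of $x$.

By hypothesis $D$ is glued from slide arrows, so each of its elements lies in a cut. Thus $x$ is trivial. ∎

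**Lemma 4.2.2.** *If the class of heaps is regular, there are finitely many tails.*

*Proof.* We may assume that $X$ is connected, and use Theorem 1.4.2. For a complete graph, a tail has at most one element. In types $A_n$, $D_n$ and $E_n$ there are finitely many FC heaps [24]. The other graphs are affine. For these, the number of FC heaps of size $\ell$ is eventually periodic in $\ell$ [2], and so is bounded.

Deleting a minimal element outside the cut of a tail leaves a tail. If infinitely many tails $x$ had $I(x)=I$, there would thus be one of every size at least $|I|$. The products $x\diamond y^*$ would give at least $\ell-|I|+1$ distinct FC heaps of size $\ell$, a contradiction. ∎

*Proof of Theorem 1.5.3.* Assume (i), and let $M$ be a move. Replacing $M$ by $M^*$ if necessary, we may assume that some element $w$ has exactly one element $u$ below it. Exchanging $u$ for $w$ in the least cut gives another cut. The two cuts of $M$ are disjoint, so $M$ has width one. This proves (ii).

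Assume (ii), and let $E=x\diamond c\diamond y^*$ be a nontrivial FC heap. If $x$ or $y$ is nontrivial, Lemma 4.2.1 gives a reduction of $E$. Otherwise $E=c$, and its first slide gives a reduction. Induction on size proves (i).

A reduction does not change the two-sided cell, because $b_tb_sb_t=b_t$. So (i) implies (iii).

Next we deduce (iv) from (i) and (ii). Let $\Lambda$ be the set of components of all the $\Sigma_k(X)$, with $\mu<\lambda$ when $\mu$ has the greater $k$. Let $M(\lambda)$ be the set of tails $x$ with $I(x)\in\lambda$, which is finite by Lemma 4.2.2. Choose a base vertex in $\lambda$ and, for each vertex $I$ of $\lambda$, a morphism $\gamma_I$ from $I$ to the base. Put $\Gamma(\lambda)=\mathbb Z\pi_1(\lambda)$ and
$$C^g_{xy}=b_{x\diamond c\diamond y^*},\qquad c=\gamma_{I(x)}\,g\,\gamma_{I(y)}^{-1}.$$

By Proposition 2.1.2 this indexes the monomial basis. Reversing a path of slides inverts it, so reversal of words sends $C^g_{xy}$ to $C^{g^{-1}}_{yx}$. For $a\in T$, write $ab_x=\sum_{x'}b_{x'}\cdot r_{x'x}$ in $P$. Only tails $x'\in M(\lambda)$ occur, and (4) gives (1) with
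$$r_a(x',x)=\gamma_{I(x')}^{-1}\,r_{x'x}\,\gamma_{I(x)}.$$

Finally, suppose that (ii) fails. Let $M$ be a move of width $k$ that is not a slide, and put $c=MM^*\in\mathcal B_k$. The FC core $c^n$ has degree $2n$. By Lemma 4.1.2 these cores lie in distinct cells, so (iii) fails.

Suppose nevertheless that the monomial basis is tabular. There are finitely many triples $(\lambda,x,y)$. So for some $n,p\ge1$ and one such triple,
$$b_{c^n}=C^h_{xy},\qquad b_{c^{n+p}}=C^{h'}_{xy}.$$
Put $a=b_{c^p}$. Since $aC^h_{xy}=\delta^kC^{h'}_{xy}$, we have $r_a(x,x)\ne0$. The product $aC^1_{xy}$ is a power of $\delta$ times a single basis element. Hence (1) forces $r_a(x,x)=\delta^jf$ for a basis element $f$ of $\Gamma(\lambda)$, and $r_a(x',x)=0$ for $x'\ne x$.

For any $i$, the element $h$ occurs in $f^i\bar f^{\,i}h$, and therefore in $f^ig$ for some basis element $g$. By (1), the monomial $a^iC^g_{xy}$ is then a multiple of $C^h_{xy}$. Thus $c^n\preceq c^{pi}$, and Lemma 4.1.2 gives $n\ge pi$ for all $i$. This contradiction shows that (iv) fails.

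The last assertion of the theorem is Corollary 4.1.1. ∎

### 4.3 Dimensions in the regular case

The following extends an argument of Fan [8].

**Proposition 4.3.1.** *Suppose that the class of heaps is regular and that $R$ is a field. A simple $R\pi_1(\lambda)$-module of finite dimension $d$ gives a simple $T$-module of dimension $d\,|M(\lambda)|$ for all but finitely many $\delta\in R$.*

*Proof.* Work first over $\mathbb Z[\delta]$. Let $E$ be FC. If $s$ labels a minimal element of $E$, then $b_sb_E=\delta b_E$. Otherwise $b_sb_E$ is an FC monomial. Indeed, either $s\circ E$ is FC, or it has a convex chain $sts$ starting at the new element. In the second case $b_sb_E$ is obtained from $b_E$ by deleting one letter, and Theorem 1.4.2 applies.

Let $y$ be a tail of width $k$, and let $p=x\diamond c$ index a basis element of $P$. We claim that $\langle b_{y^*},b_p\rangle$ equals $\delta^kc$ if $x=y$, and otherwise has degree less than $k$ in $\delta$. We use induction on $|y|$.

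If $y$ is trivial, each of its $k$ letters contributes at most one factor $\delta$. If one of them labels no minimal element of $p$, we multiply by that letter first and lose a factor. Otherwise $x=y$, and the claim is clear.

If $y$ is nontrivial, Lemma 4.2.1 gives $y=s\circ y'$, where the tail $y'$ has a minimal element whose label $t$ is adjacent to $s$. There are two cases.

- Suppose that $s$ labels no minimal element of $p$. Then $x\ne y$. Put $b_{p'}=b_sb_p$. The heap $p'$ has a minimal element labelled $s$, so it does not have the form $y'\diamond c'$.
- Suppose that $s$ labels a minimal element of $p$. Put $b_{p'}=b_tb_p$, so that $b_sb_{p'}=b_p$. Then $p'=y'\diamond c'$ if and only if $p=y\diamond c'$.

In both cases $b_{y^*}b_p=b_{y'^*}b_{p'}$. The pairing is zero if $p'$ has width greater than $k$, and otherwise the claim follows by induction.

Consequently the determinant of $\Phi$ on the given module is a monic polynomial in $\delta$. The result follows from Theorem 1.5.1(iii). ∎

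### 4.4 Graph braid groups

The full Temperley–Lieb algebra of a graph $G$ in the sense of [22] is $TL(X)$, where $X$ is the barycentric subdivision of $G$. Let $UD_k(G)$ be Abrams' discrete configuration space [1]. Its cubes are the sets of $k$ pairwise disjoint closed cells of $G$.

**Proposition 4.4.1.** *Let $G$ be a finite simple graph with no cycle of length at most $k$, and let $X$ be its barycentric subdivision. Then $\Sigma_k(X)$ is homotopy equivalent to $UD_k(G)$.*

*Proof.* The *carrier* of a vertex or edge of $X$ is the smallest closed cell of $G$ containing it. The cubes of $\Sigma_k(X)$ with pairwise disjoint carriers form a subdivision of $UD_k(G)$. We collapse the other cubes.

The $k$ carriers of any cube are distinct, and two of them can meet only if both are edges. Fix a set of carriers that are not pairwise disjoint. Its edges form a forest having a component with at least two edges. Choose a leaf $u$ of that component, with edge $e$.

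In a cube with these carriers, the member carried by $e$ is either the midpoint of $e$ or the half-edge from the midpoint to $u$. Both choices are compatible with the same choices of the other members, because no other carrier contains $u$. So these cubes fall into pairs, each consisting of a cube and one of its facets.

A face of a cube has either the same carriers or fewer edge carriers. Remove the pairs in decreasing order of the number of edge carriers, and for fixed carriers in decreasing order of dimension. Each removal is an elementary collapse. ∎

For connected $G$ that is sufficiently subdivided, $UD_k(G)$ is a deformation retract of the space of unordered $k$-point configurations in $G$ [1, 23]. Its fundamental group is the $k$-strand braid group of $G$. By Corollary 4.1.1, every irreducible representation of this group gives a simple $TL(X)$-module for every $\delta\ne0$.

**Example 4.4.2.** The graph $\widetilde E_6$ is the barycentric subdivision of the star with three edges. For $k=0,1,2,3,4$, the complex $UD_k$ of that star is a point, a tree, a hexagon, a tree and a point. Over an algebraically closed field $R$ with $\delta\ne0$, the simple $TL(\widetilde E_6)$-modules therefore consist of one family indexed by $R^\times$ and four further modules.

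For the complete graph on $n$ vertices, only $k=0,1$ occur. We obtain the trivial module and one simple module for each irreducible representation of the free group of rank $\binom{n-1}{2}$, in agreement with [3].

## 5. Concluding remarks

Theorem 1.5.1 reduces the classification of simple modules to the algebras $\mathcal B_k$. An explicit list cannot be expected in general, since nonabelian free groups occur even for regular classes. For related results on representations of Coxeter groups of $\mathbf a$-value one, see [17].

The cells are also complicated in general. By Lemma 4.1.2, two independent $k$-sets lie in the same two-sided cell exactly when they lie in the same component of $\Sigma_k(X)$. Deciding this is the sliding token problem, which is PSPACE-complete [16].

We have not determined the rank of $\Phi$ at special values of $\delta$. For affine type $A$ this was done in [11], and it is the natural next problem for the other regular classes. It would also be worthwhile to compare the algebras $\mathcal B_k$ with Lusztig's asymptotic ring [20] beyond the case $k=1$, and to decide which of the modules $L(N)$ are unitarizable, as Jones [18] did in type $A$.
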